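\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Magnetic towers over quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pa\c sol and Zudilin proved that the anti-derivatives of $\Delta/E_4^2$ and $E_4\Delta/E_6^2$, and the first two anti-derivatives of $E_6\Delta/E_4^3$, have integral $q$-expansions. We show that these series are the lowest-order terms in a nonlinear integrality phenomenon. It produces explicit infinite towers of integral $q$-series, each obtained by integrating a polynomial in $E_2,E_4^{\pm1},E_6^{\pm1}$ and the earlier members. The members are algebraically independent, and no bounded number of successive integrations produces them all. We also confirm the description of magnetic quasi-modular forms of weight~4 that Pa\c sol and Zudilin expected.
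\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\tau$ lie in the upper half-plane $\HH$, and put $q=e^{2\pi i\tau}$ and $\delta=q\,\mathrm d/\mathrm dq$. The Eisenstein series $E_2,E_4,E_6\in1+q\Z[[q]]$ satisfy Ramanujan's equations
\begin{equation}
\delta E_2=\frac{E_2^2-E_4}{12},\quad
\delta E_4=\frac{E_2E_4-E_6}3,\quad
\delta E_6=\frac{E_2E_6-E_4^2}2,
\label{rama}
\end{equation}
so that the ring $W=\Q[E_2,E_4^{\pm1},E_6^{\pm1}]$ is closed under~$\delta$. All its elements have bounded denominators. The anti-derivative $\delta^{-1}\colon q^n\mapsto q^n/n$ usually destroys this property. A series $f\in q\Q[[q]]$ is called \emph{magnetic} if $\delta^{-1}f$ has bounded denominators, and \emph{strongly magnetic} if $\delta^{-1}f\in q\Z[[q]]$.

The phenomenon was observed by Broadhurst and Zudilin \cite{BZ} and first established by Li and Neururer \cite{LN}. Pa\c sol and Zudilin \cite{PZ} considered the forms
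$$
F_{4a}=\frac{\Delta}{E_4^2},\quad F_{4b}=\frac{E_4\Delta}{E_6^2},\quad F_6=\frac{E_6\Delta}{E_4^3},
\quad\text{where}\;\Delta=\frac{E_4^3-E_6^2}{1728}.
$$
They proved that $\delta^{-1}F_{4a}$ and $\delta^{-1}F_{4b}$ are integral \cite[Theorem~1]{PZ}, that $\delta^{-2}F_6$ is integral \cite[Theorem~2]{PZ}, and that the first anti-derivatives of the three forms are algebraically independent over $\CC(\tau,q,E_2,E_4,E_6)$ \cite[Theorem~5]{PZ}.

Once these anti-derivatives are adjoined to $W$, one may look for new magnetic elements in the larger ring. They exist. For example, we will see that the product
\begin{equation}
F_{4a}\cdot\delta^{-2}F_6=q^2-816q^3+416944q^4-171884800q^5+\dotsb
\label{example}
\end{equation}
is magnetic, and hence, by partial integration, so is $\delta^{-1}F_{4a}\cdot\delta^{-1}F_6$. The aim of this note is to show that the process of adjoining and integrating never stops.

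Our construction uses the differential equation
\begin{equation}
\begin{aligned}
2\delta L+L^2
&=\frac{Pw}{1+Pw}\biggl(\Bigl(L+\frac{\delta P}P\Bigr)^2-\nu^2S^2\biggr)\\
&\quad+\frac{Rw}{1+Rw}\biggl(\Bigl(L+\frac{\delta R}R\Bigr)^2-\mu^2S^2\biggr)
\end{aligned}
\label{ODE}
\end{equation}
for an unknown $w$, where $L=\delta w/w$ and $S=R-P$. We take two sets of data:
\begin{alignat}{4}
P&=\frac{E_6}{E_4},&\quad R&=\frac{E_4^2}{E_6},&\quad \nu&=\frac13,&\quad \mu&=\frac12;
\tag{I}\\
P&=\frac{E_6-r}{2E_4},&\quad R&=\frac{E_6+r}{2E_4},&\quad \nu&=\frac13,&\quad \mu&=\frac13,
\tag{II}
\end{alignat}
where $r=\sqrt{-1728\Delta}$. In case (II) the equation is symmetric in $P$ and $R$, so the square root disappears from it.

Look for a solution $w=\sum_{n\ge1}w_n\xi^n$, where $\xi$ is a parameter and $w_1\ne0$ is a constant. Since $2\delta L+L^2=2\delta^2w/w-L^2$, equation \eqref{ODE} is equivalent to a recursion
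\begin{equation}
\delta^2w_{n+1}=\text{a polynomial in $w_2,\delta w_2,\dots,w_n,\delta w_n$ with coefficients in $W$}.
\label{rec}
\end{equation}
The right-hand side vanishes at $q=0$, because $L$, $\delta P$, $\delta R$ and $S$ do. Thus, given $w_1\in\Q^\times$, there is a unique solution with $w_n\in q\Q[[q]]$ for all $n\ge2$. Every step of the recursion divides the coefficient of $q^m$ by~$m^2$, and yet no denominators appear.

\begin{theorem}
\label{th1}
Let $w=\xi+w_2\xi^2+w_3\xi^3+\dotsb$ be the solution for the data \textup{(I)}, and define $A_n,B_n\in W[w_2,\dots,w_n]$ by
$$
\frac{F_{4a}\,w}{1+Pw}=\sum_{n\ge1}A_n\frac{\xi^n}n,\qquad
\frac{F_{4b}\,w}{1+Rw}=\sum_{n\ge1}B_n\frac{\xi^n}n.
$$
Then $\delta^{-1}A_n$, $\delta^{-1}B_n$ and $w_{n+1}$ belong to $q\Z[[q]]$ for every $n\ge1$.
\end{theorem}

\begin{theorem}
\label{th2}
Let $w=2(\xi+w_2^*\xi^2+w_3^*\xi^3+\dotsb)$ be the solution for the data \textup{(II)}, and define $A_n^*\in W[w_2^*,\dots,w_n^*]$ by
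$$
\frac{F_{4a}\,w}{2(1+Pw)(1+Rw)}=\sum_{n\ge1}A_n^*\frac{\xi^n}n.
$$
Then $w_{n+1}^*$ and $1152\,\delta^{-1}A_n^*$ belong to $q\Z[[q]]$ for every $n\ge1$.
\end{theorem}

As $A_1=F_{4a}$ and $B_1=F_{4b}$, the case $n=1$ of Theorem~\ref{th1} contains \cite[Theorem~1]{PZ}. Lemma~\ref{lem1} below gives
\begin{equation}
\begin{aligned}
w_2^*&=\frac23\Bigl(\frac{E_6}{E_4}-1\Bigr)+256\,\delta^{-2}F_6,\\
\frac12A_2^*&=256\,F_{4a}\,\delta^{-2}F_6-\frac43F_6-\frac23F_{4a}.
\end{aligned}
\label{first}
\end{equation}
So the first step of Theorem~\ref{th2} is \cite[Theorem~2]{PZ} up to the factor $256$, and the second step is the claim about~\eqref{example}. Our proofs of Theorems~\ref{th1} and~\ref{th2} do not use the results of~\cite{PZ}.

In Section~\ref{depth} we show that $W$ has no further magnetic elements of weight~4, as predicted in \cite[Remark~1]{PZ}. In Section~\ref{ext} we show that the series in Theorems~\ref{th1} and~\ref{th2} are algebraically independent and require unboundedly many successive integrations.

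The results of \cite{PZ} have been extended in other directions. L\"obrich and Schwagenscheidt \cite{LS} treated higher weights and arbitrary CM discriminants. Zhang \cite{Zh} and Allen, Long and Saad \cite{ALS} proved related congruences. B\"onisch, Duhr and Maggio \cite{BDM} stated general conjectures, and Shvets \cite{Sh} settled their examples of level~2. The integrands in these works are meromorphic modular forms. By Theorem~\ref{th4}, our series with $n\ge2$ are not polynomials in meromorphic functions and their repeated anti-derivatives. The algebraic structure of iterated primitives of meromorphic quasi-modular forms was determined by Matthes \cite{Ma}; our concern is their integrality.

In place of the Shimura--Borcherds lift and Hecke operators we use a matrix factorisation. Equation \eqref{ODE} is a special case of the sixth Painlev\'e equation written in modular variables, and several ingredients come from that theory. The passage from a factorisation problem to Schlesinger's equations is classical \cite{JM}. The cross-ratio of eigenlines is a known coordinate for the Painlev\'e equation, see \cite{LSS}, and power series solutions are studied in \cite{Gu}. Integrality of some Painlev\'e series attached to the Ising model was observed by Boukraa and Maillard \cite{BM}. We derive what we need from scratch in Sections~\ref{birk} and~\ref{cross}.

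\section{Magnetic quasi-modular forms of large depth}
\label{depth}

Let $W_k$ be the part of $W$ of weight $k$. As in \cite{PZ}, let $V_k\subset W_k$ consist of the elements of degree at most $k-2$ in $E_2$, and let $V_k^0$ be its subspace of series without constant term.

\begin{theorem}
\label{th3}
For even $k\ge2$, every magnetic element of $W_k$ lies in $V_k^0+\delta W_{k-2}$.
\end{theorem}

All elements of $V_4^0$ are magnetic by \cite[Theorem~3]{PZ}. Hence the magnetic elements of $W_4$ are exactly those of $V_4^0+\delta W_2$.

\begin{proof}
If $h\in\Q[E_4^{\pm1},E_6^{\pm1}]$ has weight $k-2-2a$, then \eqref{rama} shows that $\delta(hE_2^a)$ equals $\frac{k-2-a}{12}hE_2^{a+1}$ plus terms of lower degree in~$E_2$. Elements of $\delta W_{k-2}$ are magnetic. After subtracting one of them, we may assume that our magnetic element is
$$
f=\sum_{a=0}^{k-1}h_aE_2^a,\quad\text{where}\; h_a\in\Q[E_4^{\pm1},E_6^{\pm1}].
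$$
We have to show that $h_{k-1}=0$.

Take a prime $p\ge5$ for which $\delta^{-1}f$ and all $h_a$ are $p$-integral. Let $\mathsf A$ and $\mathsf B$ be the reductions modulo $p$ of the polynomials expressing $E_{p-1}$ and $E_{p+1}$ through $E_4,E_6$. By \cite[Theorem~2]{SD}, their $q$-expansions are $1$ and $E_2$ modulo~$p$, and $\mathsf A$ is square-free and coprime to~$\mathsf B$. In particular, $\mathsf A$ has simple zeros at $\lfloor p/12\rfloor$ values of $j=E_4^3/\Delta$ different from $0$ and $1728$.

With $P=E_6/E_4$, the expression
$$
\varphi=\frac{\mathsf A^{k-2}}{j\,P^{1+p(k-2)/2}}\sum_{a=0}^{k-1}h_a\Bigl(\frac{\mathsf B}{\mathsf A}\Bigr)^a
$$
has weight zero, so it lies in $\mathbb F_p(j)$. Since $\delta j=-Pj$, we have
$$
\varphi=-\frac{\mathrm d}{\mathrm dj}\bigl(P^{-p(k-2)/2}\,\delta^{-1}f\bigr)
\quad\text{in}\;\mathbb F_p((q))=\mathbb F_p((1/j)).
$$
Therefore $(\mathrm d/\mathrm dj)^{p-1}\varphi=0$, and $\varphi$ cannot have a simple pole at a finite point. At each of the zeros of $\mathsf A$ above, the terms with $a\le k-2$ are regular, while the last term has a simple pole unless $h_{k-1}$ vanishes there. So the reduction of $h_{k-1}$ vanishes at $\lfloor p/12\rfloor$ values of $j$ for every large~$p$. This forces $h_{k-1}=0$.
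\end{proof}

\section{An infinite magnetic extension of the field of quasi-modular forms}
\label{ext}

We call the collection
$$
w_{n+1},\quad\delta w_{n+1},\quad\delta^{-1}A_n,\quad\delta^{-1}B_n,\quad
w^*_{n+1},\quad\delta w^*_{n+1},\quad\delta^{-1}A_n^*
$$
the $n$th \emph{floor}. For $n=1$ we omit the last entry, which repeats the third. These series are iterated primitives of elements of~$W$. Hence they converge for small $q$ and continue analytically along all paths in $\HH$ that avoid the zeros of $E_4E_6$.

Let $\cM_0$ be the field of all meromorphic functions on $\HH$; it contains $\tau$, $q$ and~$W$. Let $\cM_{m+1}$ be the ring of multivalued functions generated by $\cM_m$ and the anti-derivatives of its elements. By partial integration, $\cM_1$ contains all repeated anti-derivatives of meromorphic functions.

\begin{theorem}
\label{th4}
The members of all the floors are algebraically independent over~$\cM_0$. If $n\ge2^m$, then no member of the $n$th floor belongs to~$\cM_m$.
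\end{theorem}

For the proof we put $w=v^2$, so that $2\delta L+L^2=4\delta^2v/v$. Then \eqref{ODE} becomes
\begin{equation}
\delta^2v=N_3(v,\delta v)+N_5(v,\delta v)+\dotsb,
\label{veq}
\end{equation}
where $N_d$ is a homogeneous polynomial of degree $d$ with coefficients in~$W$.

\begin{lemma}
\label{lem1}
If $\delta^2v_0=0$, then
$$
N_3(v_0,\delta v_0)=\tfrac16\,\delta^2\bigl((P+R)v_0^3\bigr)+\Phi v_0^3,
$$
where $\Phi=64F_6-8\Delta(18E_4^3-5E_6^2)/E_6^3$ in case \textup{(I)} and $\Phi=64F_6$ in case~\textup{(II)}.
\end{lemma}

\begin{proof}
With $L=2\delta v_0/v_0$ we have $\delta^2(Pv_0^3)=v_0^3(\delta^2P+3L\,\delta P+\frac32PL^2)$, and similarly for~$R$. This gives the required identity with
$$
4\Phi=\frac{(\delta P)^2}P+\frac{(\delta R)^2}R-\frac23\,\delta^2(P+R)-(\nu^2P+\mu^2R)S^2.
$$
In the two cases, equations \eqref{rama} read
\begin{equation}
\begin{aligned}
\frac{6\,\delta P}P&=E_2+2P-3R,&\ \frac{6\,\delta R}R&=E_2-4P+3R,&\ 12\,\delta E_2&=E_2^2-PR;\\
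\frac{6\,\delta P}P&=E_2+2P-4R,&\ \frac{6\,\delta R}R&=E_2-4P+2R,&\ 12\,\delta E_2&=E_2^2-4PR.
\end{aligned}
\label{PR}
\end{equation}
Substitution yields $216\Phi=S(8P^2+5PR-18R^2)$ in case (I), where $S=1728\Delta/(E_4E_6)$. It yields $27\Phi=-(P+R)S^2$ in case (II), where $S^2=-1728F_{4a}$.
\end{proof}

Taking $v_0$ constant in case (II) gives \eqref{first}.

\begin{proof}[Proof of Theorem~\textup{\ref{th4}}]
We study the monodromy of the general formal solution, in the spirit of higher variational equations~\cite{MRS}.

\emph{The monodromy group.}
In case (I), solve \eqref{veq} by $v=v_0+v_1+\dotsb$, where $v_0=c_1+c_2\tau$ and $v_n$ is homogeneous of degree $2n+1$ in $c_1,c_2$. Let $a-c_3$ and $b-c_4$ be termwise anti-derivatives of $F_{4a}v^2/(1+Pv^2)$ and $F_{4b}v^2/(1+Rv^2)$. In case (II), define $v^*$ in the same way using variables $c_1^*,c_2^*$, and let $a^*-c_3^*$ be a termwise anti-derivative of $F_{4a}v^{*2}/((1+Pv^{*2})(1+Rv^{*2}))$. For each $\tau$ we obtain an invertible formal map
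$$
\Psi_\tau\colon(c_1,c_2,c_3,c_4,c_1^*,c_2^*,c_3^*)\mapsto(v,\delta v,a,b,v^*,\delta v^*,a^*).
$$
Assign \emph{level} $n$ to the terms of degree $2n+1$ in the components $v,\delta v,v^*,\delta v^*$, and to the terms of degree $2n$ in the components $a,b,a^*$.

After the specialisation
\begin{equation}
c_2=c_3=c_4=c_2^*=c_3^*=0,
\label{spec}
\end{equation}
seven coefficients remain at each level. Choose the constants of integration so that \eqref{spec} gives the $q$-series of Theorems~\ref{th1} and~\ref{th2}, with $\xi=c_1^2$ and $2\xi=c_1^{*2}$. Then each member of the $n$th floor is a nonzero constant multiple of the corresponding coefficient of level~$n$, plus a polynomial in the coefficients of $v,\delta v,v^*,\delta v^*$ of lower level.

Continuation along a loop $\gamma$ turns $\Psi$ into another formal solution with the same linear part. A formal solution is determined by its value at one point, so the new one is $\Psi\circ g_\gamma$ with $g_\gamma$ independent of~$\tau$. The substitution $g_\gamma$ is the identity plus terms of positive level, with levels assigned componentwise as above. Discard all terms above some large fixed level. Then the $g_\gamma$ form a subgroup of a unipotent algebraic group. Let $\cG$ be its Zariski closure and $\mathfrak g$ the Lie algebra of~$\cG$. Let $\mathfrak g_n$ be the space of level $n$ parts of those vector fields in $\mathfrak g$ that have no terms of lower level. Then $[\mathfrak g_m,\mathfrak g_n]\subset\mathfrak g_{m+n}$.

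For $n\ge2$, let $\mathfrak h_n$ be the space of vector fields
$$
H_{c_1}\partial_{c_2}-H_{c_2}\partial_{c_1}+f\partial_{c_3}+g\partial_{c_4}
+H^*_{c_1^*}\partial_{c_2^*}-H^*_{c_2^*}\partial_{c_1^*}+f^*\partial_{c_3^*}.
$$
Here $H,f,g$ are arbitrary forms in $c_1,c_2$ of degrees $2n+2,2n,2n$, and $H^*,f^*$ are arbitrary forms in $c_1^*,c_2^*$ of degrees $2n+2,2n$. Define $\mathfrak h_1$ likewise, but require $f$ and $f^*$ to be the same binary form. We claim that $\mathfrak h_n\subset\mathfrak g_n$ for all~$n$.

\emph{Level one.}
Going around a point $z$ changes a second anti-derivative of a meromorphic function $\phi$ by a fixed nonzero multiple of $\Res_{\sigma=z}(\tau-\sigma)\phi(\sigma)$. By Lemma~\ref{lem1}, the level one part of $g_\gamma$ for such a loop is therefore the element of $\mathfrak h_1$ with
\begin{equation}
(H,H^*,f,g)=\Res_{\tau=z}\bigl(\Phi v_0^4,\;F_6v_0^4,\;F_{4a}v_0^2,\;F_{4b}v_0^2\bigr).
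\label{res}
\end{equation}
Here $\Phi$ is taken from case (I), the entries are read as binary forms, and we suppress nonzero factors independent of~$z$.

Since $\Phi,F_6,F_{4a},F_{4b}$ are modular of weights $6,6,4,4$, the span of the vectors \eqref{res} for $z\in\HH$ is an $\mathrm{SL}_2(\Z)$-submodule of $(\Sym^4)^2\oplus(\Sym^2)^2$. It thus has the form $(\Sym^4\otimes U)\oplus(\Sym^2\otimes U')$ with $U,U'\subset\CC^2$. At $z=i$ the forms $\Phi$ and $F_{4b}$ have poles of orders $3$ and~$2$, while $F_6$ and $F_{4a}$ are regular. So $H,g\ne0$ and $H^*=f=0$ there. At $z=e^{2\pi i/3}$ the forms $F_6$ and $F_{4a}$ have poles of orders $3$ and~$2$, so $H^*,f\ne0$. Hence $U=U'=\CC^2$ and $\mathfrak h_1\subset\mathfrak g_1$.

\emph{Higher levels.}
For $d,e\ge1$ the Poisson bracket $\Sym^d\otimes\Sym^e\to\Sym^{d+e-2}$ is nonzero and equivariant, hence surjective. Bracketing with fields in which only $H$, or only $H^*$, is nonzero, we find that
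\begin{equation}
[\mathfrak h_m,\mathfrak h_n]=\mathfrak h_{m+n}\quad\text{for all}\;m,n\ge1.
\label{br}
\end{equation}
The claim follows by induction.

\emph{Conclusion.}
Fix $\tau$ and $\mathsf g\in\cG$, and consider the coefficients of $\Psi_\tau\circ\mathsf g$ under \eqref{spec}. Replace $\mathsf g$ by $\mathsf g\exp X$, where $X\in\mathfrak g$ begins with an element of~$\mathfrak h_n$. This keeps the coefficients of level below $n$. It shifts those corresponding to the $n$th floor by an arbitrary vector, because the linear part of $\Psi_\tau$ is invertible. Working upwards level by level, we see that the members of the floors take arbitrary prescribed values at $\tau$ as $\mathsf g$ runs over~$\cG$. A polynomial relation over $\cM_0$ persists under every $g_\gamma$, hence under~$\cG$. Its coefficients therefore vanish at every generic~$\tau$, which proves the independence.

Finally, an element of $\cM_m$ continues along all paths avoiding some closed discrete set $Z$, which we enlarge to contain the zeros of $E_4E_6$. It is fixed by the $m$th derived subgroup of $\pi_1(\HH\setminus Z)$. This follows by induction, since a group that fixes a function acts on its anti-derivative by adding constants. The image of that derived subgroup is Zariski dense in the $m$th derived subgroup of~$\cG$. By \eqref{br}, the Lie algebra of the latter contains fields beginning with any element of $\mathfrak h_n$ when $n\ge2^m$. So it moves every member of the $n$th floor.
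\end{proof}

\section{Birkhoff factorisation}
\label{birk}

Fix nonzero $\alpha,\beta\in\Q$ and put $\lambda=\alpha+\beta$. We work in the power series ring $\cB=\CC[[\xi,x,t/x]]$ and regard its elements as two-sided series in $x$ over $\CC[[\xi,t]]$. Write $f=[f]_++[f]_-$ according to $\cB=\cB_+\oplus\cB_-$, where $\cB_+$ involves the powers $x^n$ with $n\ge0$ and $\cB_-$ those with $n<0$. Elements of $\cB_+$ can be evaluated at $x=0$ and $x=t$, and elements of $\cB_-$ at $x=1$. Put
\begin{gather*}
D_1=\diag\bigl((1-t/x)^\alpha,1\bigr),\quad D_2=\diag\bigl((1-x)^\beta,1\bigr),\\
\Pi=\diag(1,0),\quad C=\begin{pmatrix}1&1\\-\xi&1\end{pmatrix},
\end{gather*}
and let $\cO$ be the ring of all algebraic integers.

\begin{lemma}
\label{lem2}
There are matrices $Y_+\in\mathrm{GL}_2(\cB_+)$ and $Y_-\in1+\mathrm{Mat}_2(\cB_-)$ such that
\begin{equation}
Y:=Y_+D_1C^{-1}=Y_-D_2.
\label{fact}
\end{equation}
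At $t=0$ they become $D_2C$ and $1$, and $\det Y_+=(1+\xi)(1-x)^\beta$.

Suppose that $\varpi,\kappa_1,\kappa_2\in\cO$ are nonzero, and that $\kappa_1^n\binom\alpha n$ and $\kappa_2^n\binom{-\beta}n$ lie in $\varpi\cO$ for all $n\ge1$. Then $Y_+-C$ and $Y_--1$ have entries in $\varpi\cO[[\xi,x/\kappa_2,t/(\kappa_1x)]]$. In particular, $Y_+(0)$, $Y_+(t)$ and $Y_-(1)$ have entries in
$$
\cR=\cO[[\xi,t/(\kappa_1\kappa_2)]].
$$
\end{lemma}

\begin{proof}
The entries of $K=CD_1C^{-1}D_2^{-1}-1$ lie in the ideal $(x,t/x)$. Hence the equation $X=-[K+XK]_+$ can be solved by iteration. The matrices $Y_+=(1+X)C$ and $Y_-=1+[K+XK]_-$ satisfy \eqref{fact}. The iteration involves no division, so $X$ inherits the integrality of~$K$. At $t=0$ there are no negative powers of $x$, so $Y_-=1$ there. Finally, the two sides of
$$
\frac{\det Y_+}{(1+\xi)(1-x)^\beta}=\frac{\det Y_-}{(1-t/x)^\alpha}
$$
lie in $\cB_+$ and $1+\cB_-$, so both equal~$1$.
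\end{proof}

Let $e_1,e_2$ be the standard basis and $\Pi_\pm=Y_\pm\Pi Y_\pm^{-1}$. Define
\begin{alignat*}{2}
u_0&=Y_+(0)e_2,&\qquad M_0&=\alpha(1-\Pi_+(0)),\\
u_t&=Y_+(t)e_1,&\qquad M_t&=\alpha\Pi_+(t),\\
u_1&=Y_-(1)e_1,&\qquad M_1&=\beta\Pi_-(1),\\
u_\infty&=e_2,&\qquad M_\infty&=\beta(1-\Pi).
\end{alignat*}
Each $M_i$ has rank one. Its image is spanned by $u_i$, on which it acts by $\alpha,\alpha,\beta,\beta$, respectively. Write $\theta_x=x\,\partial/\partial x$ and $\theta_t=t\,\partial/\partial t$.

\begin{lemma}
\label{lem3}
We have $M_0+M_t+M_1+M_\infty=\lambda$. With $M=M_0+\frac t{t-1}M_1$,
$$
\theta_tu_0=M_tu_0,\quad\theta_tu_1=\frac t{t-1}M_tu_1,\quad\theta_tu_t=Mu_t,\quad\theta_tM_t=[M,M_t].
$$
\end{lemma}

\begin{proof}
Expand $\frac t{x-t}=\sum_{n\ge1}(t/x)^n$ and $\frac x{x-1}=-\sum_{n\ge1}x^n$. Differentiation of \eqref{fact} gives
\begin{align}
\theta_xY\cdot Y^{-1}&=\theta_xY_+\cdot Y_+^{-1}+\frac{\alpha t}{x-t}\Pi_+
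=\theta_xY_-\cdot Y_-^{-1}+\frac{\beta x}{x-1}\Pi_-,
\label{dx}\\
\theta_tY\cdot Y^{-1}&=\theta_tY_+\cdot Y_+^{-1}-\frac{\alpha t}{x-t}\Pi_+
=\theta_tY_-\cdot Y_-^{-1}.
\label{dt}
\end{align}
The middle expression in \eqref{dx} has negative part $tM_t/(x-t)$ and constant term $M_0+M_t-\alpha$. The last one has strictly positive part $xM_1/(x-1)$ and constant term $\beta-M_1-M_\infty$. This proves the formula for the sum and, together with \eqref{dt}, shows that
$$
\theta_xY\cdot Y^{-1}=M_0+M_t-\alpha+\frac{tM_t}{x-t}+\frac{xM_1}{x-1},\qquad
\theta_tY\cdot Y^{-1}=-\frac{tM_t}{x-t}.
$$
The constant term of \eqref{dt} gives $\theta_tY_+(0)=(M_0+M_t-\alpha)Y_+(0)$, whence the equation for~$u_0$. Evaluating $\theta_tY_-\cdot Y_-^{-1}$ at $x=1$ gives the equation for~$u_1$. The operator $\theta_x+\theta_t$ annihilates $D_1$, so the total derivative of $Y_+(t)$ is
$$
\theta_t\bigl(Y_+(t)\bigr)=(M+M_t-\alpha)Y_+(t).
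$$
The last two equations follow, because $M_t-\alpha$ kills $u_t$ and commutes with~$M_t$.
\end{proof}

\section{The cross-ratio and integrality}
\label{cross}

Now substitute for $t$ a nonzero series in $q^{1/2}\CC[[q^{1/2}]]$, and put
\begin{gather*}
P=\frac{\delta t}t,\quad R=\frac P{1-t},\quad S=R-P=\frac{\delta t}{1-t},\\
\nu=\alpha-\beta,\quad\mu=1+\lambda,\quad k_0=\frac12\Bigl(\frac{\delta P}P-\lambda S\Bigr).
\end{gather*}
Write $d_{ij}=\det(u_i,u_j)$. At $q=0$ the vectors $u_0,u_t,u_1$ are $(1,1)$, $(1,-\xi)$, $(1,0)$. So $d_{0\infty},d_{t1},d_{t0},d_{1\infty}$ take the values $1,\xi,1+\xi,1$ there. Define $s$, $w$ and $\Theta$ by
$$
s=\frac{d_{0\infty}d_{t1}}{d_{t0}d_{1\infty}}=\frac{Pw}{1+Pw},\qquad
\Theta=\frac{(1-t)^\nu d_{t0}}{(1+\xi)d_{1\infty}}.
$$
At $q=0$ we then have $Pw=\xi$ and $\Theta=1$.

\begin{lemma}
\label{lem4}
The series $s$ is divisible by $\xi$, and $\delta\log\Theta=-\nu Ss$. If
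\begin{equation}
\delta k_0=k_0^2+\alpha\beta PS,
\label{ric}
\end{equation}
then $w$ satisfies \eqref{ODE}, and its coefficient of $\xi$ is constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem3},
$$
\delta u_0=PM_tu_0,\quad\delta u_1=-SM_tu_1,\quad\delta u_t=(PM_0-SM_1)u_t.
$$
Since $M_tM_0u_0=\alpha M_tu_0=M_t^2u_0$, the same lemma gives
\begin{equation}
\delta(M_tu_0)=(PM_0-SM_1)M_tu_0+SM_tM_1u_0.
\label{Mu}
\end{equation}
Put $z=Pw=s/(1-s)$ and $h=\det(M_tu_0,u_\infty)/d_{0\infty}$.

The rules above express $\delta\log d_{ij}$ and $\delta h$ as rational functions of the $u_i$ and~$M_i$. These functions are unchanged by a change of basis and by rescaling the~$u_i$. To evaluate them we may therefore assume, over the field of fractions, that
$$
u_t=(1,0),\quad u_\infty=(0,1),\quad u_0=(1,1),\quad u_1=(1,s).
$$
For $i=0,t,1$, the matrix $M_i$ sends $(1,\eta)$ to $\phi_i(\eta)u_i$ with an affine function~$\phi_i$. We know that $\phi_t(0)=\phi_0(1)=\alpha$, $\phi_1(s)=\beta$ and $\phi_t(1)=h$. The first row of $\sum M_i=\lambda$ gives $\phi_0+\phi_t+\phi_1=\lambda$. Hence
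$$
\phi_t(s)=\alpha+s(h-\alpha),\quad\phi_1(1)=\beta-h,\quad\phi_1(0)=\beta+zh,\quad\phi_0(0)=-zh.
$$
It follows that
\begin{alignat*}{2}
\delta\log d_{0\infty}&=Ph,&\qquad\delta\log d_{1\infty}&=-S\bigl(\alpha+s(h-\alpha)\bigr),\\
\delta\log d_{t1}&=Ph,&\qquad\delta\log d_{t0}&=-S\bigl(\beta+s(h-\beta)\bigr).
\end{alignat*}
The left column shows that $d_{t1}=\xi d_{0\infty}$, so $\xi$ divides~$s$. The right column gives $\delta\log\Theta=-\nu Ss$. From \eqref{Mu} we obtain
\begin{align*}
\delta h&=h\bigl(P\phi_0(0)-S\phi_1(0)\bigr)+S\phi_1(1)\phi_t(s)-Ph^2\\
&=-R(1+z)h^2+S(1-s)(h-\alpha)(h-\beta).
\end{align*}

It remains to eliminate~$h$. Put $y=Rw$, $\sigma=y/(1+y)$ and $k=P(1+y)h$. Note that $P(1+y)(1-s)=P+Ss$ and $\delta\log(R/P)=S$. The four logarithmic derivatives then give
$$
L+\frac{\delta P}P=\frac{\delta s}{s(1-s)}=2k+\lambda S,\qquad
L+\frac{\delta R}R=\frac{\delta y}y=2k+\mu S.
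$$
In particular, $L=2(k-k_0)$. The formula for $\delta h$ becomes
$$
P(1+y)\,\delta h=(s-\sigma-1)k^2-\lambda(1-s)Sk+\alpha\beta S(P+Ss),
$$
so that
$$
\delta k=2k_0k-k^2+\alpha\beta PS+s(k+\alpha S)(k+\beta S)+\sigma k(k+\mu S).
$$
Subtracting \eqref{ric} we arrive at
$$
2\delta L+L^2=4s(k+\alpha S)(k+\beta S)+4\sigma k(k+\mu S),
$$
which is \eqref{ODE}. Finally, $L_0=L|_{\xi=0}$ vanishes at $q=0$ and satisfies $2\delta L_0+L_0^2=0$. Looking at its lowest term shows that $L_0=0$. So the coefficient of $\xi$ in $w$ is constant.
\end{proof}

We apply the lemma in the following three situations.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
t&(\alpha,\beta)&P&(\nu,\mu)&12k_0\\\hline
1728\Delta/E_4^3&(-\frac1{12},-\frac5{12})&E_6/E_4&(\frac13,\frac12)&E_2-P\\
-1728\Delta/E_6^2&(-\frac1{12},-\frac7{12})&E_4^2/E_6&(\frac12,\frac13)&E_2-P\\
2r/(E_6+r)&(-\frac16,-\frac12)&(E_6-r)/(2E_4)&(\frac13,\frac13)&E_2-2P
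\end{array}
$$
By \eqref{PR}, the quantity $144(\delta k_0-k_0^2)$ equals $5PS$, $7PS$ and $12PS$ in the three rows, so \eqref{ric} holds. The first row gives the data (I). The second gives the same data with $(P,\nu)$ and $(R,\mu)$ interchanged, which does not alter \eqref{ODE}. The third gives the data (II). The recursion \eqref{rec} also determines its solution uniquely in $\CC[[q^{1/2}]]$, given the values at $q=0$. Hence the first two rows both produce the series $w$ of Theorem~\ref{th1}, and the third produces that of Theorem~\ref{th2}.

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Take either of the first two rows. Put $\varpi=2\sqrt3$, so that $\varpi^4=144$ and $\varpi^6=1728$. From $\operatorname{ord}_pn!\le(n-1)/(p-1)$ for $p=2,3$ we get
\begin{equation}
\varpi^{3n}\binom\gamma n\in\varpi\cO\quad\text{for}\;\gamma\in\tfrac1{12}\Z,\;n\ge1.
\label{binom}
\end{equation}
So Lemma~\ref{lem2} applies with $\kappa_1=\kappa_2=\varpi^3$, and $\cR=\cO[[\xi,t/1728]]=\cO[[\xi,q]]$. All $d_{ij}$ lie in $\cR$, and $d_{t0}$, $d_{1\infty}$, $1-s$ and $P$ are units there. Hence $w=s/(P(1-s))\in\cR$. Its coefficients are rational, so $w_{n+1}\in q\Z[[q]]$.

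Let $N=1728\nu$, that is, $N=576$ in the first row and $N=864$ in the second. The product $SP$ equals $1728F_{4a}$ and $-1728F_{4b}$, respectively. Lemma~\ref{lem4} therefore gives
$$
\frac\xi\Theta\,\frac{\partial\Theta}{\partial\xi}=-N\sum_{n\ge1}\xi^n\delta^{-1}A_n
\qquad\text{or}\qquad
\frac\xi\Theta\,\frac{\partial\Theta}{\partial\xi}=N\sum_{n\ge1}\xi^n\delta^{-1}B_n.
$$
It suffices to show that $\Theta\equiv1\bmod N\cR$.

By Lemma~\ref{lem2},
$$
Y_+(0)^{-1}Y_+=1+\sum_{n\ge1}G_n^+(x/t)^n,\qquad Y_-=1+\sum_{n\ge1}G_n^-x^{-n},
$$
where $G_n^\pm$ has entries in $\varpi^{3n+1}\cR$. Let $g_\pm\in144\cR$ be the upper left entry of~$G_1^\pm$. Using $\det Y_+(0)=1+\xi$ and \eqref{binom}, we have modulo $1728\cR$
$$
\frac{d_{t0}}{1+\xi}\equiv1+g_+,\qquad d_{1\infty}\equiv1+g_-,\qquad(1-t)^\nu\equiv1-\nu t.
$$
Now compute the constant term in $x$ of $\operatorname{tr}\bigl((\theta_xY\cdot Y^{-1})^2\bigr)$ from the two expressions in~\eqref{dx}. Only the cross terms contribute, and we get
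$$
\bigl(Y_+^{-1}\theta_xY_+\bigr)_{11}\Big|_{x=t}=-\frac\beta\alpha\bigl(Y_-^{-1}\theta_xY_-\bigr)_{11}\Big|_{x=1}.
$$
The ratio $\beta/\alpha$ is the integer $5$ or $7$, so $g_+\equiv(\beta/\alpha)g_-\bmod1728\cR$. Since $N=144(\beta/\alpha-1)$ divides $1728$, this implies $g_+\equiv g_-\bmod N\cR$. Also $\nu t\in N\cR$. Hence $\Theta\equiv1\bmod N\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Take the third row. Lemma~\ref{lem2} applies with $\varpi=1$, $\kappa_1=12\sqrt3$ and $\kappa_2=4$. Since $r=24\sqrt{-3}\,q^{1/2}\prod_{m\ge1}(1-q^m)^{12}$, we have $\cR=\cO[[\xi,q^{1/2}]]$, and $2P$ is a unit of this ring. As before, $w/2=s/(2P(1-s))$ lies in $\cR$. Its coefficients $w_{n+1}^*$ lie in $q\Q[[q]]$, hence in $q\Z[[q]]$.

The series $\Theta$ is a unit of $\cR$, because $(1-t)^{1/3}\in\cR$. So is its image $\Theta'$ under $q^{1/2}\mapsto-q^{1/2}$. This substitution fixes $w$ and interchanges $P$ and~$R$. Thus
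$$
\delta\log(\Theta\Theta')=\frac S3\Bigl(\frac{Rw}{1+Rw}-\frac{Pw}{1+Pw}\Bigr)
=-\frac{576\,F_{4a}\,w}{(1+Pw)(1+Rw)}.
$$
Consequently $\xi\,\partial_\xi\log(\Theta\Theta')=-1152\sum_{n\ge1}\xi^n\delta^{-1}A_n^*$ belongs to~$\cR$. Its coefficients are rational, and the theorem follows.
\end{proof}

\section{Concluding remarks}

Consider the smallest ring of $q$-series that contains $W$ and the anti-derivatives of all its own magnetic elements. Theorems~\ref{th1}, \ref{th2} and~\ref{th4} show that it has infinite transcendence degree and is not reached in finitely many rounds of integration, although its singularities lie only over $j=0,1728,\infty$. We have not obtained a complete description of this ring, and we do not claim that our towers generate it.

We have also not optimised the constants in case (II). The factor $256$ in the resulting integrality statement for $\delta^{-2}F_6$ can be removed by \cite[Theorem~2]{PZ}. It would be interesting to find the corresponding sharpening for the higher floors.

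\end{document}
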